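\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\RKK}{\textup{RKK}}
\newcommand*{\K}{\textup K}
\newcommand*{\PD}{\textup{PD}}
\newcommand*{\ID}{\textup{id}}
\newcommand*{\ev}{\textup{ev}}
\newcommand*{\pr}{\textup{pr}}
\newcommand*{\CONT}{\mathscr C}
\newcommand*{\Hils}{\mathscr H}
\newcommand*{\Alg}{\mathscr A}
\newcommand*{\dual}{\mathscr P}
\newcommand*{\norm}[1]{\lVert#1\rVert}
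\newcommand*{\cls}[1]{\langle#1\rangle}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Equivariant Lefschetz maps for ANRs]{Equivariant Lefschetz maps for absolute neighbourhood retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(G\) be a second countable locally compact group and let \(X\) be a locally compact proper \(G\)-space that is an equivariant absolute neighbourhood retract, possibly of infinite dimension. We show that \(X\) has a dual in equivariant Kasparov theory, so that any continuous equivariant self-map of \(X\) has a Lefschetz invariant in equivariant K-homology. We write this invariant as a sum of de Rham classes of orbits in two ways, using cells and using fixed points. The resulting identity extends the Lefschetz Fixed Point Theorem of Emerson and Meyer, which requires a discrete group, a smooth manifold, and a smooth map with a non-degenerate fixed point manifold.
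\end{abstract}

\subjclass[2020]{19K35, 55M20, 46L80}
\maketitle

\section{Introduction}

The Lefschetz--Hopf Theorem holds for all continuous self-maps of compact absolute neighbourhood retracts (ANRs). Its analogue in equivariant K-homology has been known only under much stronger assumptions on the space, the map and the group. This article removes these assumptions.

Let \(X\) be a locally compact \(G\)-space with an abstract dual in Kasparov theory. Heath Emerson and Ralf Meyer \cite{EM:Lef} attach to a \(G\)-map \(\psi\colon X\to X\) a class
\[
\Lef(\psi)\in\KK^G_0(\CONT_0(X),\C).
\]
They compute it if \(X\) is a finite-dimensional simplicial complex with open stabilisers, and if \(\psi\) is a smooth self-map of a manifold with a non-degenerate fixed point manifold. For proper actions of discrete groups on smooth manifolds both computations apply, and their equality is the Lefschetz Fixed Point Theorem of \cite{EM:Lef}. That article suggests that the bound on the dimension should be unnecessary, and notes that its method does not reach general \(G\)-CW-complexes.

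We allow any second countable locally compact group \(G\), any locally compact proper \(G\)-ANR \(X\), and any continuous \(G\)-map \(\psi\). Neither \(X\) nor \(\Fix(\psi)\) has to be \(G\)-compact or finite-dimensional. We show that \(X\) has an abstract dual and prove a cellular and a local formula for \(\Lef(\psi)\). The point evaluations in the combinatorial formula of \cite{EM:Lef} are replaced by the de Rham operators of orbits, and the signs of determinants in the local formula by classical fixed point indices.

In particular, an isolated fixed point \(x\) with open stabiliser contributes the virtual character \(g\mapsto\ind(\psi|_{X^g},x)\), however degenerate it is. If \(G\) is almost connected and \(X\) is \(G\)-compact, then the whole class \(\Lef(\psi)\) is given by ordinary Lefschetz numbers on fixed point spaces. For finite groups, we determine exactly which subgroups are needed for this.

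The main idea is to embed \(X\) in a Hilbert space and to replace the Clifford algebra bundle in Kasparov's duality \cite{Kasparov} by the algebra of Higson, Kasparov and Trout \cite{HKT,HK}. We do not construct a Dirac operator; the Dirac class is obtained formally from results of Meyer and Nest \cite{MN}. The Lefschetz invariant then becomes a Leray--Schauder index with values in equivariant K-homology, and this index can be computed by general position.

There are several related results. L\"uck and Rosenberg \cite{LR:Lef,LR:Euler} prove a Lefschetz formula and compute the de Rham class for cocompact actions of discrete groups on smooth manifolds. Liu, Wang, Wang and Xiang \cite{LWWX} localise the de Rham class of a cocompact \(G\)-spin manifold for an almost connected Lie group \(G\); this concerns the case \(\psi=\ID\). Dell'Ambrogio, Emerson and Meyer \cite{DEM} treat compact groups and allow correspondences instead of maps, but they compute only the index in \(\Rep(G)\) of the Lefschetz class. For compact Lie groups, cellular Lefschetz classes and fixed point indices are familiar in equivariant topology (see \cite{LL,MP}), and our induction over orbit types is modelled on the approximation arguments used there. Kato \cite{Kato} uses the algebra of \cite{HKT} to define a degree for certain non-linear maps between Hilbert spaces. Without group actions, Bunke \cite{Bunke} gives a sheaf-theoretic framework for duality in E-theory.

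Section~\ref{sec:duals} fixes our terminology, and Section~\ref{sec:results} states the results. The dual and the index are constructed in Section~\ref{sec:dual}. We prove the cellular formula in Section~\ref{sec:cellular} and the local formula in Section~\ref{sec:local}.

\section{Abstract duals, retracts and cycles}
\label{sec:duals}

Throughout, \(G\) is a second countable locally compact group, and \(C^*\)-algebras are complex. A \emph{proper \(G\)-space} is a second countable, locally compact Hausdorff space with a proper continuous action of \(G\). Neighbourhoods of invariant sets are taken to be invariant. A \(G\)-map between proper \(G\)-spaces is proper if and only if it is proper on the orbit spaces. If it is proper on a closed invariant subset, then it is proper on some closed neighbourhood of that subset.

An \emph{abstract dual} for \(X\) is a \(G\)-\(C^*\)-algebra \(\dual\) with a class \(\Theta\in\RKK^G_0(X;\C,\dual)\) such that
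\[
\PD\colon\KK^G_*(\dual\otimes A,B)\to\RKK^G_*(X;A,B),\qquad f\mapsto\Theta\otimes_\dual f,
\]
is bijective for all separable \(G\)-\(C^*\)-algebras \(A\) and \(B\). Let \(\Delta_X\in\RKK^G_0(X;\CONT_0(X),\C)\) be the class of the family of point evaluations. Forgetting the \(X\)-structure turns \(\Theta\) into \(\overline\Theta\in\KK^G_0(\CONT_0(X),\CONT_0(X)\otimes\dual)\). For a \(G\)-map \(\psi\colon X\to X\), which need not be proper, one defines
\[
\Lef(\psi):=\overline\Theta\otimes_{\CONT_0(X)\otimes\dual}\PD^{-1}(\psi^*\Delta_X).
\]
This depends neither on the dual nor on the choice of \(\psi\) in its \(G\)-homotopy class \cite{EM:Lef,EM:Dual}. For an isometric action on a complete Riemannian manifold, \(\Eul_X:=\Lef(\ID_X)\) is the class of the de Rham operator \cite{EM:Euler}.

\begin{definition}
A proper \(G\)-space \(X\) is a \emph{\(G\)-ANR} if any \(G\)-map to \(X\) from a closed invariant subset of a proper \(G\)-space extends to a \(G\)-map on a neighbourhood of that subset.
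\end{definition}

\begin{remark}
\label{rem:near}
If two \(G\)-maps from a proper \(G\)-space \(Y\) to a \(G\)-ANR agree on a closed invariant subset \(Y_0\), then they are \(G\)-homotopic relative to \(Y_0\) on a neighbourhood of \(Y_0\). To see this, extend the obvious map on \(Y\times\{0,1\}\cup Y_0\times[0,1]\).
\end{remark}

A compact subgroup \(H\subseteq G\) is \emph{large} if \(G/H\) is a manifold. We use the following facts from \cite[\S4]{Antonyan}. If \(H\) is large, then \(G/H\) is a smooth manifold and a \(G\)-ANR, and the open subgroup \(G_0H\) acts on the component of \(eH\) through a Lie group. If \(G\) is almost connected, then \(G\) itself acts on \(G/H\) through a Lie group. Compact supergroups and large subgroups of large subgroups are large. By the Gleason--Yamabe Theorem, any compact subgroup \(K\) lies in large subgroups \(KK'\), where \(K'\) is an arbitrarily small compact subgroup normalised by \(K\).

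\begin{definition}
A large subgroup \(H\) is \emph{rigid} if \(eH\) is isolated in the manifold \((G/H)^H\), that is, \(H\) fixes no non-zero tangent vector at \(eH\).
\end{definition}

In a Lie group, the rigid subgroups are the compact subgroups with discrete Weyl group. In a totally disconnected group, they are the compact open subgroups. If \(L\) is rigid and \(H\) is large, then \((G/H)^L\) is discrete because any \(G\)-map \(G/L\to G/H\) is a submersion.

\begin{definition}
A \emph{cycle} in \(X\) is a countable formal sum \(c=\sum_i n_i[x_i]\) with integers \(n_i\) and \(G\)-maps \(x_i\colon G/H_i\to X\), such that the \(H_i\) are rigid and \(x\colon\bigsqcup G/H_i\to X\) is proper. We let
\[
\Eul(c)=\sum_i n_i\,(x_i)_*\Eul_{G/H_i}\in\KK^G_0(\CONT_0(X),\C)
\]
be the image under \(x_*\) of the family \((n_i\Eul_{G/H_i})_i\) in
\[
\prod_i\KK^G_0(\CONT_0(G/H_i),\C)=\KK^G_0\Bigl(\CONT_0\bigl(\textstyle\bigsqcup G/H_i\bigr),\C\Bigr).
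\]
For a compact subgroup \(L\) and \(C\subseteq X^L\), we put
\[
\chi_{L,C}(c):=\sum_i n_i\,\chi\bigl(\{y\in(G/H_i)^L\mid x_i(y)\in C\}\bigr),
\]
provided the sets in this sum are closed manifolds and almost all of them are empty.
\end{definition}

\section{The main results}
\label{sec:results}

\begin{theorem}
\label{the:dual}
Every \(G\)-ANR has an abstract dual.
\end{theorem}

Thus \(\Lef(\psi)\) is defined for all self-maps of \(G\)-ANRs. We describe it first by cells and then by fixed points.

\subsection{The cellular formula}

A \emph{\(G\)-complex} is a countable, locally finite \(G\)-CW-complex whose cells have large isotropy groups. Its dimension may be infinite. A smooth manifold with a proper action of \(G\) by diffeomorphisms is a \(G\)-complex. Indeed, the stabiliser of a component acts on it through a closed group of isometries, which is a Lie group, so that Illman's triangulation theorem \cite{Illman} applies.

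\begin{proposition}
\label{pro:complexes}
Every \(G\)-complex is a \(G\)-ANR. For every \(G\)-ANR \(X\), there are a \(G\)-complex \(X'\) and \(G\)-maps \(\iota\colon X\to X'\) and \(\rho\colon X'\to X\) such that \(\rho\) is proper and \(\rho\iota\) is \(G\)-homotopic to \(\ID_X\). For any such data and any \(G\)-map \(\psi\colon X\to X\),
\[
\Lef(\psi)=\rho_*\Lef(\iota\psi\rho).
\]
\end{proposition}

Let \(X\) be a \(G\)-complex. We may assume that \(\psi\) is cellular, by equivariant cellular approximation \cite[\S2]{Lueck}. Let \(\sigma\) be a \(d\)-cell with characteristic map \(\Phi_\sigma\colon G/H_\sigma\times D^d\to X\) and centre \(\xi_\sigma:=\Phi_\sigma(\,\cdot\,,0)\). If \(H_\sigma\) is rigid, then the image of \(\{eH_\sigma\}\times\operatorname{int}D^d\) is open in the \(H_\sigma\)-fixed part of the \(d\)-skeleton. Collapsing its complement, we get a pointed self-map of \(S^d=D^d/\partial D^d\) from \(y\mapsto\psi\Phi_\sigma(eH_\sigma,y)\). Let \(\Psi_{\sigma\sigma}\) be its degree. For open \(H_\sigma\), this is a diagonal entry of the cellular chain map of \(\psi\).

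\begin{theorem}
\label{the:cellular}
Let \(\psi\) be a cellular \(G\)-self-map of a \(G\)-complex \(X\). Then
\[
\Lef(\psi)=\sum_\sigma(-1)^{\dim\sigma}\,\Psi_{\sigma\sigma}\,(\xi_\sigma)_*\Eul_{G/H_\sigma},
\]
where \(\sigma\) runs through the equivariant cells with rigid isotropy group.
\end{theorem}

If \(H_\sigma\) is open, then \((\xi_\sigma)_*\Eul_{G/H_\sigma}\) is the class of the representation of \(\CONT_0(X)\) on \(\ell^2(G/H_\sigma)\). Hence Theorem~\ref{the:cellular} contains the combinatorial formula of \cite{EM:Lef} for proper actions, now without a bound on the dimension.

\subsection{The local formula}

If \(X\) is a \(G\)-ANR and \(L\) is compact, then \(X^L\) is a locally compact ANR by Lemma~\ref{lem:embed} below. So the classical fixed point index \(\ind(\psi|_{X^L},C)\in\Z\) is defined for each open set \(C\subseteq X^L\) with \(C\cap\Fix(\psi)\) compact (see \cite{GD}).

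\begin{theorem}
\label{the:local}
Let \(\psi\) be a continuous \(G\)-self-map of a \(G\)-ANR \(X\), and let \(V\) be an open neighbourhood of \(\Fix(\psi)\). There is a cycle \(c\) in \(X\), all of whose orbits lie in \(V\), with the following properties:
\begin{enumerate}
\item \(\Lef(\psi)=\Eul(c)\);
\item if \(L\) is a compact subgroup and \(C\) is an open and closed subset of \(V^L\) with compact closure in \(X\), then \(\chi_{L,C}(c)=\ind(\psi|_{X^L},C)\).
\end{enumerate}
\end{theorem}

The cycle \(c\) counts the fixed orbits of a generic perturbation of \(\psi\) in an ambient Hilbert space; see \S\ref{sec:count}. We call it a \emph{fixed point cycle} of \(\psi\). In the following two situations, (2) determines \(\Eul(c)\), so that no perturbation is needed in practice.

\begin{corollary}
\label{cor:isolated}
Assume that \(\Fix(\psi)\) consists of isolated orbits \(Gx_j\) with large stabilisers \(K_j\). For \(H\subseteq K_j\), define \(x_{j,H}\colon G/H\to X\) by \(gH\mapsto gx_j\). Then
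\[
\Lef(\psi)=\sum_j\sum_H m_{j,H}\,(x_{j,H})_*\Eul_{G/H},
\]
where \(H\) runs through the \(K_j\)-conjugacy classes of subgroups of \(K_j\) that are rigid in \(G\). For each \(j\), the family of integers \((m_{j,H})_H\) is the unique finitely supported solution of
\[
\sum_H m_{j,H}\,\lvert(K_j/H)^L\rvert=\ind(\psi|_{X^L},x_j)\qquad\text{for all \(L\subseteq K_j\) rigid in \(G\).}
\]
If \(K_j\) is open, then the contribution of \(Gx_j\) is induced from evaluation at \(x_j\), tensored with the virtual representation of \(K_j\) with character \(k\mapsto\ind(\psi|_{X^k},x_j)\).
\end{corollary}

For a transverse fixed point of a smooth map, this character is the function \(k\mapsto\sign\det(\ID-D\psi|_{\Fix(k)})\) of \cite{EM:Lef}.

\begin{example}
Let \(G=\textup O(2)\) act on \(X=\C\) and let \(\psi(z)=z+\lvert z\rvert z\). The only fixed point \(0\) is degenerate. The rigid subgroups are \(\textup O(2)\), \(\textup{SO}(2)\) and the dihedral groups \(D_n\) for \(n\ge1\). The index is \(-1\) for \(L=D_1\) and \(1\) for the others. Hence \(m_G=1\), \(m_{D_1}=-1\), and all other coefficients vanish. The de Rham operator on the circle \(G/D_1\) has index \(1-\det\). Thus \(\Lef(\psi)=[\ev_0]\otimes\det\).
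\end{example}

Let \(\Pi\) be the set of conjugacy classes of pairs \((H,C)\), where \(H\) is rigid and \(C\) is a component of \(X^H\). For each class, choose a representative and a \(G\)-map \(x_{H,C}\colon G/H\to X\) that sends \(eH\) into \(C\).

\begin{corollary}
\label{cor:homological}
Let \(G\) be almost connected and let \(X\) be a \(G\)-compact \(G\)-ANR. Then \(X^L\) is compact for rigid \(L\). There is a unique finite cycle \(c=\sum_\Pi n_{H,C}[x_{H,C}]\) such that, for all \((L,C')\in\Pi\),
\[
\chi_{L,C'}(c)=
\begin{cases}
\sum_p(-1)^p\operatorname{tr}\bigl(\psi_*\mid\textup H_p(C';\mathbb Q)\bigr)&\text{if }\psi(C')\subseteq C',\\
0&\text{otherwise.}
\end{cases}
\]
It satisfies \(\Lef(\psi)=\Eul(c)\).
\end{corollary}

Recall that a finite group is \emph{elementary} if it is a product of a cyclic group and a \(p\)-group.

\begin{corollary}
\label{cor:elementary}
Let \(G\) be finite. For compact \(G\)-ANRs \(X\), the class \(\Lef(\psi)\) is determined by the Lefschetz numbers of \(\psi\) on the components of \(X^L\) for elementary subgroups \(L\). This fails if any conjugacy class of elementary subgroups is omitted.
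\end{corollary}

Rationally, cyclic subgroups suffice; compare \cite{LR:Euler}.

\subsection{The fixed point theorem: combining both formulas}

\begin{theorem}
\label{the:main}
Let \(G\) be a second countable locally compact group, let \(X\) be a \(G\)-ANR, and let \(\psi\colon X\to X\) be a continuous \(G\)-map. Choose \((X',\iota,\rho)\) as in Proposition~\textup{\ref{pro:complexes}}; if \(X\) is a \(G\)-complex, we may take \(X'=X\) and \(\iota=\rho=\ID\). Define \(\Psi_{\sigma\sigma}\) using a cellular approximation of \(\iota\psi\rho\), and let \(c\) be a fixed point cycle of \(\psi\). Then
\[
\sum_\sigma(-1)^{\dim\sigma}\,\Psi_{\sigma\sigma}\,(\rho\xi_\sigma)_*\Eul_{G/H_\sigma}=\Lef(\psi)=\Eul(c),
\]
where \(\sigma\) runs through the cells of \(X'\) with rigid isotropy group.

Suppose, in addition, that \(X\) is a complete Riemannian manifold with an isometric action, that \(\psi\) is smooth, that \(F=\Fix(\psi)\) is a submanifold, and that \(\ID_\nu-D_\nu\psi\) is invertible on its normal bundle \(\nu\). Then these classes are also equal to
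\[
r_F\otimes_{\CONT_0(F)}\sign(\ID_\nu-D_\nu\psi)\otimes_{\CONT_0(F)}\Eul_F,
\]
where \(r_F\) is the restriction map and \(\sign\) is the graded line bundle defined in \cite{EM:Lef}.
\end{theorem}

\begin{proof}
The first assertion combines Proposition~\ref{pro:complexes} with Theorems \ref{the:cellular} and~\ref{the:local}. The last expression equals \(\Lef(\psi)\) by the smooth formula of \cite{EM:Lef}, which holds for all \(G\).
\end{proof}

\begin{example}
The hypotheses on \(X\) cannot simply be dropped. Let \(G\) be trivial. Kinoshita \cite{Kinoshita} found a contractible compact metric space with a self-map \(\psi\) that has no fixed points. This space has the abstract dual \((\C,1)\), and \(\Lef(\psi)\) is the non-zero class of a point. So there is no local formula.

Next let \(G=X\) be the group of \(p\)-adic integers. This is a single cell whose isotropy group is not large. An abstract dual would make \(\CONT(X)\) dualisable in \(\KK^G\) and hence in \(\KK\). This is impossible because \(\K_0(\CONT(X))\) is not finitely generated.
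\end{example}

\section{A dual for equivariant retracts}
\label{sec:dual}

\subsection{The algebra of a Hilbert space}

Let \(\Hils:=\C\oplus\bigoplus_{n\ge1}L^2(G)\), with the trivial and the left regular representations, viewed as a real Hilbert space. Let \(Z:=\Hils\times[0,\infty)\subseteq\Hils\oplus\R\), and identify \(\Hils\) with \(\Hils\times\{0\}\). We give \(Z\) the weakest topology for which the functions \(z\mapsto\norm{z-x}\), \(x\in\Hils\), are continuous. It induces the norm topology on \(\Hils\).

The map \((v,t)\mapsto(v,\norm v^2+t^2)\) identifies \(Z\) with \(\{(v,s)\mid\norm v^2\le s\}\), where \(v\) carries the weak topology. Hence \(Z\) is a second countable locally compact \(G\)-space. The closed balls around a point of \(\Hils\) are compact and form a neighbourhood basis at that point. The function \(\norm{z-x}\) is continuous on \(Z\times\Hils\). The map \((s,x,z)\mapsto x+s(z-x)\) from \([0,1]\times\Hils\times Z\) to \(Z\) is continuous as well, because
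\[
\norm{x+s(z-x)-y}^2=(1-s)\norm{x-y}^2+s\norm{z-y}^2-s(1-s)\norm{z-x}^2.
\]

We view vectors \(z\in\Hils\oplus\R\) as self-adjoint elements of the complex Clifford \(C^*\)-algebra of \(\Hils\oplus\R\), with \(z^2=\norm z^2\). For \(x\in\Hils\) and \(f\in\CONT_0(\R)\), let \(\beta_x(f)\) be the function \(z\mapsto f(z-x)\) on \(Z\). Let \(\Alg\) be the \(C^*\)-algebra that these functions generate in the supremum norm, with the gradings forgotten. This is the algebra of \cite{HKT,HK}, in the description of \cite{GWY}.

The resolvent identity shows that \(x\mapsto\beta_x(f)\) is norm continuous, and \(g\cdot\beta_x(f)=\beta_{gx}(f)\). So \(\Alg\) is a separable \(G\)-\(C^*\)-algebra. The elements \(\beta_x(f)\) with even \(f\) generate a central, non-degenerate copy of \(\CONT_0(Z)\). For open \(O\subseteq Z\), we put \(\Alg_O:=\CONT_0(O)\Alg\). The next lemma is the periodicity theorem of \cite{HKT,HK}; we include a proof of the version we need.

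\begin{lemma}
\label{lem:Bott}
For each compact subgroup \(K\), the map \(\beta_0\colon\CONT_0(\R)\to\Alg\) is a \(\KK^K\)-equivalence.
\end{lemma}

\begin{proof}
Let \(W\subseteq\Hils\) be a finite-dimensional, \(K\)-invariant complex subspace, and let \(\Alg(W)\) be generated by the \(\beta_x(f)\) with \(x\in W\). The Clifford algebra of \(W\) is \(\End(\Lambda W)\). Write \(\cl\) for Clifford multiplication and \(\gamma\) for the grading on \(\Lambda W\). Decompose \(z\in Z\) as \(w+z'\) with \(w\in W\) and \(z'\perp W\), and put \(s=\norm{z'}\). The algebra generated by \(W\) and \(z'\) is faithfully represented by the two representations \(w\mapsto\cl(w)\), \(z'\mapsto\pm s\gamma\). Hence
\[
\beta_x(f)\mapsto\bigl((w,s)\mapsto f(\cl(w-x)+s\gamma)\bigr)
\]
extends to an equivariant embedding \(\Alg(W)\to\CONT_0(W\times\R,\End\Lambda W)\).

Its image is a module over the functions that are even in \(s\). For each \((w,s)\), it exhausts the fibre over \(\{(w,s),(w,-s)\}\), because the elements \(\cl(w-x)\pm s\gamma\), \(x\in W\), generate that fibre. So the embedding is onto. It turns \(\beta_0\) into the product of \(\ID_{\CONT_0(\R)}\) with the Bott element of \(W\). Thus \(\beta_0\colon\CONT_0(\R)\to\Alg(W)\) is a \(\KK^K\)-equivalence.

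Choose an increasing sequence of such subspaces \(W_n\) with dense union. The algebras \(\Alg(W_n)\) are nuclear and have dense union in \(\Alg\). Arveson's extension theorem and averaging over \(K\) give equivariant completely positive contractions \(\Alg\to\Alg(W_n)\) that converge pointwise to the identity. Therefore, \(\Alg\) is the homotopy direct limit of the \(\Alg(W_n)\) in \(\KK^K\) by \cite[\S2]{MN}. All maps in this system are equivalences, and the lemma follows.
\end{proof}

We use the following result from \cite[\S4 and \S7]{MN}.

\begin{theorem}[Meyer--Nest]
\label{the:MN}
Let \(\beta\in\KK^G_0(A,B)\) be invertible in \(\KK^K\) for all compact subgroups \(K\), and let \(Y\) be a proper \(G\)-space. Then \(\beta\) becomes invertible in \(\RKK^G(Y;A,B)\), and it induces an isomorphism \(\KK^G_*(P,A)\cong\KK^G_*(P,B)\) for each separable \(G\ltimes Y\)-\(C^*\)-algebra \(P\).
\end{theorem}

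Let \(S:=\CONT_0((-1,1))\subseteq\CONT_0(\R)\) and \(\dual_O:=\Alg_O\otimes\CONT_0(\R)\). Fix a Bott element in \(\KK_0(\C,S\otimes\CONT_0(\R))\). By suspending and composing with it, an equivariant \(^*\)-homomorphism \(\lambda\colon A\otimes S\to B\otimes\Alg_O\) yields a class \(\cls\lambda\in\KK^G_0(A,B\otimes\dual_O)\). The same applies over a base space. The class \(\beta:=\cls{\beta_0}\in\KK^G_0(\C,\dual_Z)\) satisfies the hypothesis of Theorem~\ref{the:MN}.

Let \(\Omega\subseteq Z\) be an open invariant subset on which \(G\) acts properly. By Theorem~\ref{the:MN}, there is a unique class
\[
D\in\KK^G_0(\dual_\Omega,\C)\quad\text{with}\quad D\otimes_\C\beta=[\dual_\Omega\hookrightarrow\dual_Z].
\]
We also write \(D\) for its restriction to \(\dual_O\) for open invariant \(O\subseteq\Omega\).

\begin{lemma}
\label{lem:embed}
Any proper \(G\)-space \(X\) embeds equivariantly in \(\Hils\) so that the first coordinate is a proper function \(h\colon G\backslash X\to[0,\infty)\), and so that \(X\) is closed in an open invariant set \(\Omega\subseteq Z\) on which \(G\) acts properly. The space \(X\) is a \(G\)-ANR if and only if there is a \(G\)-retraction \(r\colon U\to X\) from an open invariant set \(U\subseteq\Omega\).
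\end{lemma}

\begin{proof}
For a function \(f\) on \(X\), let \(\hat f(x)\) be the function \(g\mapsto f(g^{-1}x)\). Choose a proper continuous function \(h\) on \(G\backslash X\). Choose a cut-off function \(f_0\ge0\): its support meets \(G\)-compact sets in compact sets, and \(\norm{\hat f_0(x)}_2=1\) for all \(x\). Choose \(f_1,f_2,\dotsc\in\CONT_c(X)\) that separate points, scaled so that \(\norm{\hat f_n(x)}_2\le2^{-n}\). Then \(j=(h,\hat f_0,\hat f_1,\dotsc)\) is an injective \(G\)-map to \(\Hils\).

If \(\norm{j(x)-j(y)}\le1\), then \(h(y)\le h(x)+1\), and \(\hat f_0(x)\) and \(\hat f_0(y)\) are not orthogonal. So \(g^{-1}x,g^{-1}y\in\supp f_0\) for some \(g\). This confines \(y\) to a compact set depending on \(x\). Thus \(j\) is an embedding, and the closed unit balls in \(X\) are compact. Let \(\Omega\) be the union of the open balls of radius \(1/2\) in \(Z\) around points of \(X\). Then \(X\) is closed in \(\Omega\). If \(g\) moves the ball around \(x\) so that it meets the ball around \(x'\), then \(\norm{gx-x'}<1\), so \(g\) lies in a compact set. Hence the action on \(\Omega\) is proper.

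If \(X\) is a \(G\)-ANR, then \(\ID_X\) extends to a retraction \(r\). Conversely, a \(G\)-map to \(\Hils\) from a closed invariant subset of a proper \(G\)-space extends to the whole space, by Dugundji's theorem and averaging with a cut-off function. Composing with \(r\) gives the required neighbourhood extension.
\end{proof}

\subsection{A fixed point index in K-homology}

We fix \(\Omega\) as above. Let \(O\subseteq\Omega\) be open and invariant, and let \(\varphi\colon O\to\Hils\) be a \(G\)-map. Let \(b\) be a \(G\)-map from \(O\) to a \(G\)-ANR \(Y\) that is proper on \(\Fix(\varphi)\).

Call a continuous invariant function \(\eta\colon O\to(0,\infty)\) \emph{admissible} if \(b\) is proper on \(\{z\mid\norm{z-\varphi(z)}\le\eta(z)\}\). Such functions exist. Indeed, let \(N\) be a closed neighbourhood of \(\Fix(\varphi)\) on which \(b\) is proper, and take
\begin{equation}
\label{eq:eta}
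\eta(z)=\tfrac12\norm{z-\varphi(z)}+\tau(z),
\end{equation}
where \(\tau\ge0\) is invariant, positive on \(\Fix(\varphi)\) and zero outside \(N\). For \(a\in\CONT_0(Y)\) and \(f\in S\), put
\[
\lambda(a\otimes f)(z):=a(b(z))\,f\Bigl(\frac{z-\varphi(z)}{\eta(z)}\Bigr)
\]
for \(z\in O\), and extend by zero. If \(a\) has compact support, then this function has compact support in \(O\), and it is the image of a compactly supported continuous function under the multiplication map \(\CONT_0(O,\Alg)\to\Alg_O\). So \(\lambda\) is an equivariant \(^*\)-homomorphism \(\CONT_0(Y)\otimes S\to\Alg_O\). We define
\[
I(\varphi,b):=\cls\lambda\otimes_{\dual_O}D\in\KK^G_0(\CONT_0(Y),\C).
\]
This is independent of \(\eta\): the maximum of two admissible functions is admissible, so linear interpolation gives a homotopy.

\begin{lemma}
\label{lem:index}
The index has the following properties.
\begin{enumerate}
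\item It is unchanged if \(O\) is shrunk to a neighbourhood of \(\Fix(\varphi)\), and it vanishes if \(\Fix(\varphi)\) is empty.
\item It is constant along homotopies \((\varphi_s,b_s)\) for which \((z,s)\mapsto b_s(z)\) is proper on \(\{(z,s)\mid\varphi_s(z)=z\}\).
\item \(I(\varphi,ub)=u_*I(\varphi,b)\) for proper \(G\)-maps \(u\colon Y\to Y'\).
\item If \(Y=\bigsqcup Y_i\), then the components of \(I(\varphi,b)\) are the indices of the restrictions to \(b^{-1}(Y_i)\). Hence the index is additive for \(O=O_1\sqcup O_2\).
\item It depends on \(b\) only through \(b|_{\Fix(\varphi)}\).
\item If \(\varphi_0\) and \(\varphi_1\) take values in a \(G\)-ANR \(E\subseteq\Omega\cap\Hils\) and agree on \(E\cap O\), then \(I(\varphi_0,b)=I(\varphi_1,b)\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose \(N\) inside the smaller set. For (2), carry out the construction on \(O\times[0,1]\); it yields a homotopy of \(^*\)-homomorphisms. Properties (3) and (4) are clear from the formula for \(\lambda\). Properties (5) and (6) follow from (1), (2) and Remark~\ref{rem:near}. In (6), \(E\) is locally closed, and a homotopy with values in \(E\) relative to \(E\cap O\) does not change the fixed point set.
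\end{proof}

\subsection{Construction of the dual}

Together with Lemma~\ref{lem:embed}, the following proposition proves Theorem~\ref{the:dual}.

\begin{proposition}
\label{pro:dual}
Let \(X\subseteq\Omega\cap\Hils\) be invariant, and let \(r\colon U\to X\) be a \(G\)-retraction from an open invariant set \(U\subseteq\Omega\). Then \(X\) has an abstract dual, and \(\Lef(\psi)=I(\psi r,r)\) for all \(G\)-maps \(\psi\colon X\to X\).
\end{proposition}

\begin{proof}
View \(\dual:=\dual_U\) as a \(G\ltimes X\)-algebra through \(r\). Let
\begin{equation}
\label{eq:epsilon}
\varepsilon(x):=\tfrac12\min\{1,\dist(x,Z\setminus U)\}>0.
\end{equation}
The \(^*\)-homomorphisms \(\theta_x\colon S\to\Alg_U\), \(\theta_x(f)(z):=f((z-x)/\varepsilon(x))\), form a continuous equivariant family. So they define \(\Theta:=\cls\theta\in\RKK^G_0(X;\C,\dual)\).

\emph{Step 1: \(\Theta\otimes_\dual D=1\).} Deform \(x\) linearly to \(0\) and \(\varepsilon(x)\) to \(1\). This shows that \(\theta\), as a family of maps to \(\Alg\), is homotopic to the constant family \(\beta_0\). So \(\Theta\otimes_\dual D\otimes\beta=\beta\) in \(\RKK^G_0(X;\C,\dual_Z)\). We may cancel \(\beta\) by Theorem~\ref{the:MN}.

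\emph{Step 2.} For \(f\in\RKK^G_*(X;A,B)\), let \(T_\dual(f)\in\KK^G_*(\dual\otimes A,\dual\otimes B)\) be obtained by tensoring over \(X\) with \(\dual\) and forgetting the \(X\)-structure. We claim that
\begin{equation}
\label{eq:Kasparov}
\Theta\otimes_\dual T_\dual(f)=\Theta\otimes_Xf\qquad\text{in }\RKK^G_*(X;A,\dual\otimes B).
\end{equation}
The argument follows \cite[\S4]{Kasparov}. Let \(\Gamma:=\{(x,z)\in X\times U\mid\norm{z-x}<\varepsilon(x)\}\), and let \(J\) be the ideal in \(\CONT_0(X,\dual)\) over \(\Gamma\). Then \(\Theta\) is the product of a class \(\Theta_0\in\KK^{G\ltimes X}_0(\CONT_0(X),J)\) with the inclusion of \(J\).

For a \(G\)-map \(q\colon\Gamma\to X\), tensor \(q^*f\) over \(\Gamma\) with \(J\). View the result as a class \(f_q\in\KK^{G\ltimes X}_*(J\otimes A,J\otimes B)\), using the first coordinate on \(\Gamma\). It depends only on the \(G\)-homotopy class of \(q\). Now compose \(\Theta_0\), \(f_q\) and the inclusion of \(J\). For \(q(x,z)=x\), this gives the right side of \eqref{eq:Kasparov}, by commutativity of the exterior product. For \(q(x,z)=r(z)\), it gives the left side, by naturality of the tensor product. These two maps are homotopic through \(r(x+s(z-x))\).

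\emph{Step 3.} Put \(\PD^*(f):=T_\dual(f)\otimes_\dual D\). Steps 1 and 2 give \(\PD\circ\PD^*=\ID\). Since \(T_\dual\) is a functor, \(\PD^*\circ\PD\) is the product with \(p:=\PD^*(\Theta)\in\KK^G_0(\dual,\dual)\), for all \(A\) and \(B\). Hence \(p\) is idempotent.

The category \(\KK^G\) is triangulated and has countable direct sums \cite{MN}, so \(p\) splits. That is, there are \(\dual'\), \(u\in\KK^G_0(\dual,\dual')\) and \(v\in\KK^G_0(\dual',\dual)\) with \(u\otimes v=p\) and \(v\otimes u=1\). Then \((\dual',\Theta\otimes_\dual u)\) is an abstract dual, and its inverse duality map is \(f\mapsto v\otimes_\dual\PD^*(f)\). Since \(p\) acts as the identity on the image of \(\PD^*\), we get
\[
\Lef(\psi)=\overline\Theta\otimes_{\CONT_0(X)\otimes\dual}T_\dual(\psi^*\Delta_X)\otimes_\dual D.
\]

\emph{Step 4.} The class \(T_\dual(\psi^*\Delta_X)\) is that of the \(^*\)-homomorphism \(a\otimes y\mapsto(a\circ\psi r)\cdot y\). Its composite with \(\theta\) maps \(a\otimes f\) to
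\[
z\mapsto a(\psi rz)\,f\Bigl(\frac{z-\psi rz}{\varepsilon(\psi rz)}\Bigr).
\]
This is \(\lambda\) for \(\varphi=b=\psi r\) and \(\eta=\varepsilon\psi r\). The function \(\eta\) is admissible, because the union of the closed balls of radius \(\varepsilon(x)\) around the points \(x\) of a compact set is a compact subset of \(U\). Thus \(\Lef(\psi)=I(\psi r,\psi r)\). This equals \(I(\psi r,r)\) by Lemma~\ref{lem:index}(5).
\end{proof}

\subsection{Maps with values in a cell}

A \emph{cell in \(\Omega\)} is an invariant subspace \(E\subseteq\Omega\cap\Hils\) with a \(G\)-homeomorphism \(E\cong G/H\times\R^d\), where \(H\) is large. It is a \(G\)-ANR. Let \(\pr\colon E\to G/H\) be the projection. Let \(\varphi\colon O\to E\) be a \(G\)-map with \(G\)-compact fixed point set. For \((eH,y)\in O\), write
\[
\varphi(eH,y)=(w(y),u(y))\in(G/H)^H\times\R^d.
\]
If \(H\) is rigid, let \(n(\varphi)\) be the classical fixed point index of \(u\) on the open set where \(w=eH\).

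\begin{lemma}
\label{lem:cell}
The class \(I(\varphi,\pr\circ\varphi)\) is \(n(\varphi)\Eul_{G/H}\) if \(H\) is rigid, and \(0\) otherwise.
\end{lemma}

\begin{proof}
Choose a \(G\)-retraction \(\pi\) onto \(E\) from a neighbourhood of \(E\) in \(\Omega\). Let \(V\subseteq\R^d\) be open, and let \((w,u)\colon V\to(G/H)^H\times\R^d\) be continuous with compact \(\{y\mid w(y)=eH,\ u(y)=y\}\). This defines a \(G\)-map \(\tilde\varphi\colon G/H\times V\to E\). Put \(J(w,u):=I(\tilde\varphi\pi,\pr\circ\pi)\). By Lemma~\ref{lem:index}, \(J\) is additive, homotopy invariant and compatible with shrinking \(V\), and \(I(\varphi,\pr\circ\varphi)=J(w,u)\).

If \(H\) is not rigid, then \(y\mapsto(w(y),u(y)-y)\) maps to a manifold whose dimension at \((eH,0)\) exceeds \(d\). A compactly supported homotopy makes it miss this point. So \(J(w,u)=0\).

If \(H\) is rigid, we may restrict to the set where \(w=eH\). By smoothing and Sard's theorem, we may assume that \(u\) has finitely many fixed points, all non-degenerate. Near each of them, we deform \(u\) to an affine map, and then \(\ID-u\) to the identity or to a fixed reflection, according to the index \(\pm1\). So each fixed point contributes one of two classes \(J_\pm\). For \(d\ge1\), the homotopy \(y\mapsto y-(y_1^2-s,y_2,\dotsc,y_d)\), \(-1\le s\le1\), shows that \(J_++J_-=0\). Finally, \(J_+\) belongs to \(u=0\). Then \(\tilde\varphi\pi\) is a retraction onto \(G/H\times\{0\}\). So \(J_+=\Lef(\ID_{G/H})=\Eul_{G/H}\) by Proposition~\ref{pro:dual}.
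\end{proof}

\section{Lefschetz invariants for \(G\)-complexes}
\label{sec:cellular}

\subsection{Complexes and retracts}

We prove Proposition~\ref{pro:complexes} in three steps. The first adapts the classical adjunction theorem for ANRs. The second is a locally finite variant of the nerve construction in \cite{AE}.

\emph{A \(G\)-complex \(X\) is a \(G\)-ANR.} Embed \(X\) as in Lemma~\ref{lem:embed}. Suppose that we have a neighbourhood retraction \(r'\) onto the skeleton \(X^{(d-1)}\). The union \(E\) of the open \(d\)-cells is a \(G\)-ANR and is closed in \(\Omega\setminus X^{(d-1)}\). So there is a retraction \(\pi\colon O\to E\) on an open neighbourhood \(O\subseteq\Omega\setminus X^{(d-1)}\) with
\[
\norm{\pi(z)-z}<\min\{1,\dist(z,X^{(d-1)})\}.
\]
Let \(\tau\colon\Omega\setminus X^{(d-1)}\to[0,1]\) be continuous and invariant, equal to \(0\) near \(E\), and equal to \(1\) outside a closed subset contained in \(O\). Put \(\tau=1\) on \(X^{(d-1)}\). Let \(k_s\) be the radial strong deformation retraction of a neighbourhood of \(X^{(d-1)}\) in \(X^{(d)}\), with \(k_0=\ID\) everywhere. Writing \(\tau=\tau(z)\), define
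\[
r(z):=\begin{cases}
k_{3\tau}(\pi z)&\text{for }\tau\le1/3,\\
r'\bigl((2-3\tau)k_1(\pi z)+(3\tau-1)r'(z)\bigr)&\text{for }1/3\le\tau\le2/3,\\
r'(z)&\text{for }\tau\ge2/3.
\end{cases}
\]
If \(z\in O\) tends to \(x\in X^{(d-1)}\), then so do \(\pi z\), \(k_s(\pi z)\) and \(r'(z)\). Hence \(r\) is defined and continuous near \(X^{(d)}\), and it is a retraction onto \(X^{(d)}\). Outside \(\overline O\), it is \(r'\), with the same domain. Since \(X\) is locally finite, the infimum of \(h\) on the \(d\)-cells tends to infinity with \(d\). So the construction is locally stationary, and it yields a neighbourhood retraction onto \(X\).

\emph{Construction of \(X'\).} Let \(X\) be a \(G\)-ANR. Choose \(r\colon U\to X\) with \(\norm{r(z)-z}<1/2\), and define \(\varepsilon\) by \eqref{eq:epsilon}. Given \(y\in X\), choose a large subgroup \(K=G_yK'\) with \(K'\) so small that the average \(v\in\Hils^K\) of \(y\) over \(K'\) satisfies \(\norm{v-y}<\varepsilon(y)\). The projection \(Gy\to G/K\) extends to a \(G\)-map \(q\) on a neighbourhood, and \(\norm{q(x)v-x}<\varepsilon(x)\) on a smaller neighbourhood. Hence there is a locally finite invariant partition of unity \((t_\alpha)\), with \(G\)-compact supports \(X_\alpha\), and with such data \((K_\alpha,v_\alpha,q_\alpha)\) on a neighbourhood of each \(X_\alpha\).

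Let \(\sigma\) be a simplex of the nerve of \((X_\alpha)\). Let \(M_\sigma\subseteq\prod_{\alpha\in\sigma}G/K_\alpha\) be the open set of all \((g_\alpha K_\alpha)\) for which some \(x\in\bigcap_{\alpha\in\sigma}X_\alpha\) satisfies \(\norm{g_\alpha v_\alpha-x}<\varepsilon(x)\) for all \(\alpha\in\sigma\). Glue the spaces \(M_\sigma\times\Delta^\sigma\) along the coordinate projections to get a \(G\)-space \(\mathcal N\). Let \(\mathcal N_\sigma\) be its part over the closed simplex \(\sigma\). Define \(G\)-maps \(\iota_0\colon X\to\mathcal N\) and \(\rho_0\colon\mathcal N\to X\) by
\[
\iota_0(x):=\bigl((q_\alpha(x)),(t_\alpha(x))\bigr),\qquad
\rho_0\bigl((g_\alpha K_\alpha),(t_\alpha)\bigr):=r\Bigl(\sum t_\alpha g_\alpha v_\alpha\Bigr).
\]
Since balls are convex, \(\rho_0\) is defined, and \(\rho_0\iota_0\) is homotopic to \(\ID_X\) by applying \(r\) to a linear homotopy. On \(\mathcal N_\sigma\), the function \(h\rho_0\) stays within distance \(1\) of \(h(\bigcup_{\alpha\in\sigma}X_\alpha)\).

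Each \(M_\sigma\) is a smooth proper \(G\)-manifold and hence a \(G\)-complex. We induct on \(\dim\sigma\), using cellular approximation of the attaching maps and the gluing lemma for \(G\)-homotopy equivalences. This replaces \(\mathcal N\) by a \(G\)-CW-complex \(\mathcal N'\) with large isotropy groups, which is a union of subcomplexes \(\mathcal N'_\sigma\) with \(\mathcal N'_\sigma\cap\mathcal N'_{\sigma'}=\mathcal N'_{\sigma\cap\sigma'}\). The mutually inverse \(G\)-homotopy equivalences map \(\mathcal N_\sigma\) and \(\mathcal N'_\sigma\) into each other. Composing them with \(\iota_0\) and \(\rho_0\) gives \(\iota\) and \(\rho\).

The \(G\)-compact set \(\{x\mid t_\alpha(x)=0\text{ for }\alpha\notin\sigma\}\) is mapped by \(\iota\) into a finite subcomplex of \(\mathcal N'_\sigma\). Let \(X'\) be the union of these finite subcomplexes. It contains \(\iota(X)\), and it is locally finite because the nerve is. The estimate for \(h\rho_0\) shows that \(\rho\) is proper on \(X'\).

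\emph{The formula for \(\Lef(\psi)\).} Let \((\dual,\Theta)\) and \((\dual',\Theta')\) be abstract duals for \(X\) and \(X'\). Write \(\Delta_{X'}=\Theta'\otimes_{\dual'}\delta\). For a \(G\)-map \(\phi\colon X\to X'\), write \(\phi^*\Theta'=\Theta\otimes_\dual u\). Then
\[
(\rho\phi)^*\Delta_X=[\rho^*]\otimes_{\CONT_0(X')}\phi^*\Delta_{X'}=\Theta\otimes_\dual(u\otimes[\rho^*])\otimes\delta.
\]
Hence
\[
\Lef(\rho\phi)=\overline{\phi^*\Theta'}\otimes([\rho^*]\otimes\ID_{\dual'})\otimes\delta=\rho_*\bigl(\overline{(\phi\rho)^*\Theta'}\otimes\delta\bigr),
\]
where the last step is the definition of the pull-back along \(\rho\). The same computation for the pair \((\phi\rho,\ID_{X'})\) identifies the class in brackets with \(\Lef(\phi\rho)\). Now take \(\phi=\iota\psi\). This completes the proof of Proposition~\ref{pro:complexes}.

\subsection{Proof of the cellular formula}

We define a homotopy \(\kappa_s\colon X\to X\) by induction over the skeleta. It is the identity on \(X^{(0)}\). On a cell with characteristic map \(\Phi\), we put
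\[
\kappa_s\Phi(gH,y):=\begin{cases}
\Phi\bigl(gH,y/(1-\frac23s)\bigr)&\text{for }\lvert y\rvert\le1-\frac23s,\\
\kappa_{\min\{s,\,3\lvert y\rvert-3+2s\}}\Phi(gH,y/\lvert y\rvert)&\text{otherwise.}
\end{cases}
\]
Then \(\kappa_0=\ID\), and each \(\kappa_s\) preserves the skeleta. For \(\lvert y\rvert\ge2/3\), we have \(\kappa_1\Phi(gH,y)=\kappa_1\Phi(gH,y/\lvert y\rvert)\). By induction over the higher skeleta, \(\kappa_1\) therefore maps an open neighbourhood \(N_d\) of \(X^{(d)}\) into \(X^{(d)}\). Replacing \(\psi\) by \(\psi\kappa_1\) changes neither \(\Lef(\psi)\) nor the numbers \(\Psi_{\sigma\sigma}\). So we may assume that \(\psi(N_d)\subseteq X^{(d)}\) for all \(d\).

It follows that \(\Fix(\psi)\cap X^{(d)}=\Fix(\psi)\cap N_d\) is open and closed in \(\Fix(\psi)\). Hence the fixed points in an open \(d\)-cell \(E_\sigma\) form an open and closed, \(G\)-compact subset of \(\Fix(\psi)\). Let \(r\colon U\to X\) be a retraction as in Lemma~\ref{lem:embed}. The sets
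\[
O_\sigma:=\{z\in U\mid r(z)\in N_d,\ \psi r(z)\in E_\sigma\}
\]
are open and disjoint, and they cover \(\Fix(\psi r)\). Let \(\varphi_\sigma\colon O_\sigma\to E_\sigma\) be the restriction of \(\psi r\). The radial contractions of the cells deform \(\varphi_\sigma\) to \(\xi_\sigma\circ\pr\circ\varphi_\sigma\). Their union is proper on the fixed point set because \(X\) is locally finite. Proposition~\ref{pro:dual} and Lemmas \ref{lem:index} and~\ref{lem:cell} give
\[
\Lef(\psi)=I(\psi r,\psi r)=\sum_{\sigma\text{ with }H_\sigma\text{ rigid}}n(\varphi_\sigma)\,(\xi_\sigma)_*\Eul_{G/H_\sigma}.
\]

The self-map of \(S^d=\R^d\cup\{\infty\}\) that defines \(\Psi_{\sigma\sigma}\) equals \(u\) on the set used to define \(n(\varphi_\sigma)\), and \(\infty\) elsewhere. It is constant near \(\infty\) because \(\psi(N_{d-1})\subseteq X^{(d-1)}\). So \(\infty\) has index \(1\), and the Lefschetz--Hopf Theorem gives \(n(\varphi_\sigma)+1=1+(-1)^d\Psi_{\sigma\sigma}\). This proves Theorem~\ref{the:cellular}.

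\section{Lefschetz invariants from fixed points}
\label{sec:local}

\subsection{Generic perturbations}

A fixed point of a \(G\)-map \(\varphi\colon O\to\Hils\) is \emph{simple} if its orbit has a neighbourhood that contains no other fixed orbit and is mapped by \(\varphi\) into a cell \(G/H\times\R^d\) in \(\Omega\) with rigid \(H\).

\begin{proposition}
\label{pro:generic}
Let \(\varphi\colon O\to\Hils\) be a \(G\)-map and let \(\eta\colon O\to(0,\infty)\) be continuous and invariant. There is a \(G\)-map \(\varphi'\colon O\to\Hils\) with \(\norm{\varphi'-\varphi}<\eta\) whose fixed points are all simple.
\end{proposition}

\begin{proof}
To \emph{clean} a \(G\)-compact set \(B\subseteq O\) means to make all fixed points in \(B\) simple, by an arbitrarily small equivariant change of \(\varphi\) in an arbitrarily small neighbourhood of \(B\). If a \(G\)-compact set contains no fixed point, then \(\norm{z-\varphi(z)}\) is bounded below on it, so small changes create no fixed points there.

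\emph{Step 1: unions.} Suppose that the fixed points in a \(G\)-compact set \(B_1\) are simple. They form finitely many orbits. Let \(N\) be an open neighbourhood of these orbits whose closure is \(G\)-compact and contains no other fixed points. Given another \(G\)-compact set \(B_2\), a small change near \(B_2\setminus N\) is trivial on a smaller neighbourhood \(N_0\) of these orbits. It creates no fixed points in \((B_1\cup\overline N)\setminus N_0\). So cleaning \(B_2\setminus N\) makes all fixed points in \(B_1\cup B_2\) simple.

Each stabiliser in \(O\) lies in a large subgroup \(K\), and \(G/K\) is a \(G\)-ANR. So each orbit has a neighbourhood with a \(G\)-map \(q\) to \(G/K\). Cover \(O\) by a locally finite sequence of \(G\)-compact sets contained in such neighbourhoods. We treat them one after the other as above, with summable errors and locally finite supports. Thus it suffices to clean, for any \(\varphi\), one \(G\)-compact set \(B\) in the domain of such a map \(q\).

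\emph{Step 2: finite-dimensional approximation.} Let \(\Sigma\) be the fibre of \(q\) over \(eK\) in a \(G\)-compact neighbourhood of \(B\). This is a compact \(K\)-space. Choose \(m\) and a finite-dimensional \(K\)-invariant subspace \(W\subseteq\C\oplus L^2(G)^m\) whose orthogonal projection \(p_W\) is close to the identity on \(\varphi(\Sigma)\). Let \(v\) be a small vector in the next copy of \(L^2(G)\), given by a \(K\)-invariant function in \(\CONT_c(G/K)\) that attains its maximum only at \(eK\). Then \(gK\mapsto gv\) is an embedding. So \([g,w]\mapsto g(w+v)\) is a homeomorphism from \(G\times_KW\) onto a subspace \(M\subseteq\Hils\). It is a \(G\)-ANR, being a retract of \(G/K\times\Hils\).

The map \(gz\mapsto g(p_W\varphi(z)+v)\), \(z\in\Sigma\), is close to \(\varphi\) and has values in \(M\). Interpolating linearly, we may assume that \(\varphi\) maps a neighbourhood of \(B\) into \(M\). Now the fixed points in \(B\) lie in the locally closed set \(M\). After shrinking \(B\) and \(O\) around them, we may assume that \(\varphi(O)\subseteq M\) and that \(M\cap O\) is closed in \(O\). Let \(\pi_M\) be a neighbourhood retraction onto \(M\cap O\). All further changes will have values in \(M\).

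\emph{Step 3: orbit types.} The group \(K\) acts on \(W\) through a Lie group, with finitely many orbit types. These give a filtration \(\emptyset=M_0\subseteq\dotsb\subseteq M_k=M\) by closed invariant sets, with strata \(M_i\setminus M_{i-1}=G\times_KW_{(H_i)}\).

Let \(z\in M\cap O\) have stabiliser \(H\); this is a large subgroup. By the slice theorem, a small neighbourhood of \(Gz\) in \(M\) has the form \(G\times_HW'\) for a representation \(W'\) of \(H\), with \(z=[e,0]\). Then \(E:=G\times_H(W')^H\) is a cell in \(\Omega\) and is open in the stratum of \(z\). Any \(H\)-fixed point \([g,w']\) near \(z\) lies in \(E\). Indeed, \(g\in G_0H\) and \(g^{-1}Hg\subseteq H\). As \(G_0H\) acts on \(G_0H/H\) through a Lie group, this forces \(g^{-1}Hg=H\), and so \(w'\) is \(H\)-fixed.

Therefore, each fixed point \(z\) of \(\varphi\) has a \(G\)-compact neighbourhood \(B_z\) in \(E\) with the following property: \(\varphi\), and every \(M\)-valued \(G\)-map close to it, maps a neighbourhood of \(B_z\) in \(E\) into \(E\).

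Assume that the fixed points in \(B\cap M_{i-1}\) are already simple. By Step 1, to treat \(B\cap M_i\) it suffices to clean a \(G\)-compact subset of \(B\cap M_i\) whose fixed points lie in \(M_i\setminus M_{i-1}\). Finitely many sets \(B_z\) cover a neighbourhood of these fixed points in \(M_i\). By Step 1 again, it suffices to clean a \(G\)-compact subset \(B'\) of a single \(B_z\).

\emph{Step 4: a single cell.} Near \(B'\) in \(E\), write \(\varphi(eH,y)=(w(y),u(y))\). As in the proof of Lemma~\ref{lem:cell}, we approximate this by an \(E\)-valued \(G\)-map \(\varphi_E\) that has isolated fixed orbits if \(H\) is rigid, and no fixed points otherwise. Let \(\pi\) be a neighbourhood retraction onto \(E\). On a thin neighbourhood of \(B'\) in \(O\), the map \(\varphi_E\pi\) is close to \(\varphi\). Let \(\tau\) be an invariant function to \([0,1]\) that is supported there and equals \(1\) near \(B'\). On the support of \(\tau\), replace \(\varphi\) by
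\[
\pi_M\circ\bigl((1-\tau)\varphi+\tau\varphi_E\pi\bigr).
\]
Near \(B'\), the new map is \(\varphi_E\pi\). So its fixed points in \(B'\) are simple.
\end{proof}

\subsection{Counting fixed orbits}
\label{sec:count}

We now prove Theorem~\ref{the:local}. Let \(r\colon U\to X\) be as in Lemma~\ref{lem:embed} and let \(\varphi:=\psi r\). Choose a closed neighbourhood \(N\) of \(\Fix(\varphi)=\Fix(\psi)\) in \(U\) such that \(r|_N\) is proper and \(r(N)\subseteq V\). Define \(\eta\) by \eqref{eq:eta}, and let \(\varphi'\) be as in Proposition~\ref{pro:generic}. All fixed points of the linear homotopy \(\varphi_s\) from \(\varphi\) to \(\varphi'\) lie in \(N\). So \(\Lef(\psi)=I(\varphi',r)\).

The set \(\Fix(\varphi')\) is a disjoint union of isolated orbits \(G/H_i\) with rigid \(H_i\). Let \(x_i\) be the restriction of \(r\) to \(G/H_i\). Let \(n_i\) be the number \(n(\varphi')\) for the restriction of \(\varphi'\) to a small neighbourhood of this orbit. Then \(c:=\sum n_i[x_i]\) is a cycle with orbits in \(V\). By Lemma~\ref{lem:index}(5), we may replace \(r\) near \(G/H_i\) by \(x_i\circ\pr\circ\varphi'\). Lemmas \ref{lem:index} and~\ref{lem:cell} now give \(I(\varphi',r)=\Eul(c)\). This is (1).

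For (2), let \(O_C:=\{z\in U\cap\Hils^L\mid r(z)\in C\}\), an open subset of the Hilbert space \(\Hils^L\). The homotopy \(\varphi_s\colon O_C\to\Hils^L\) is locally compact for the norm topology, because it is continuous on \(U\) and closed balls in \(Z\) are compact. Its fixed points form a closed subset of \(N\cap Z^L\cap r^{-1}(C)\). This set equals \(N\cap Z^L\cap r^{-1}(\overline C)\), since \(C\) is closed in \(V^L\), and hence it is compact. So the Leray--Schauder index of \(\varphi_s\) on \(O_C\) is defined and independent of \(s\).

For \(s=0\), this index is \(\ind(\psi|_{X^L},C)\), by the definition of the index on ANRs \cite{GD}. For \(s=1\), the fixed point set is the disjoint union of the sets
\[
Q_i:=\{y\in(G/H_i)^L\mid x_i(y)\in C\}.
\]
They are compact and open in \((G/H_i)^L\), and almost all of them are empty. Near \(Q_i\), the restriction of \(\varphi'\) to \(\Hils^L\) has values in \(Q_i\times\R^{d_i}\). On this space it has the form \(\ID\times u\) near \(Q_i\), because \(H_i\) is rigid. By commutativity and multiplicativity of the index, \(Q_i\) contributes \(n_i\chi(Q_i)\). This proves (2).

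\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:isolated}}]
Choose a locally finite family of disjoint open neighbourhoods \(V_j\) of the orbits \(Gx_j\), with \(G\)-compact closures and retractions \(q_j\colon\overline{V_j}\to Gx_j\). By Remark~\ref{rem:near}, we may assume that the \(q_j\) together are properly homotopic to the inclusions. Apply Theorem~\ref{the:local} with \(V=\bigsqcup V_j\), and compose the orbits of \(c\) with the \(q_j\). This gives a formula of the required shape.

Let \(L\subseteq K_j\) be closed. If \(L\) is rigid or \(K_j\) is open, then \(x_j\) is isolated in \((Gx_j)^L\). So Theorem~\ref{the:local}(2) applies to \(C=V_j^L\cap q_j^{-1}(x_j)\) and yields
\[
\sum_Hm_{j,H}\,\chi\bigl((K_j/H)^L\bigr)=\ind(\psi|_{X^L},x_j).
\]
For rigid \(L\), the sets \((K_j/H)^L\) are finite. The resulting system is triangular for subconjugacy in \(K_j\), with non-zero diagonal entries. So it has at most one finitely supported solution.

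If \(K_j\) is open, then the image of \(\Eul_{G/H}\) on the discrete set \(G/K_j\) is induced from \(\sum_p(-1)^p\textup H^p(K_j/H;\C)\). This virtual representation has the character \(k\mapsto\chi((K_j/H)^k)\). Now let \(L\) be the closed subgroup generated by \(k\).
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:homological}}]
Let \(K\) be a maximal compact subgroup. By \cite{Abels}, there is a \(G\)-map \(X\to G/K\), and \(G/K\) is \(K\)-homeomorphic to a linear representation. For rigid \(L\), the set \((G/K)^L\) is therefore connected and discrete. So \(X^L\) is a closed subset of one fibre, and the fibres are compact.

Apply Theorem~\ref{the:local} with \(V=X\). Both \(\Eul\) and \(\chi_{L,C'}\) are unchanged by \(G\)-homotopies and reparametrisations of the orbits. So we may collect the terms of \(c\) according to \(\Pi\). The Lefschetz--Hopf Theorem for compact ANRs identifies the indices with Lefschetz numbers.

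The number \(\chi_{L,C'}([x_{H,C}])\) vanishes unless \(L\) is subconjugate to \(H\). For \(L=H\), it is non-zero exactly when the two pairs are conjugate. Since \(G\) acts on \(G/H\) through a Lie group, subconjugacy is a partial order on conjugacy classes of large subgroups. So the system is triangular, and \(c\) is unique.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:elementary}}]
By Brauer's induction theorem and Frobenius reciprocity, a class in \(\KK^G_0(\CONT(X),\C)\) is determined by its restrictions to the elementary subgroups \(L\). The restriction of \(\Eul(c)\) to \(L\) is the class of the restricted cycle. By triangularity, that class is determined by the numbers \(\chi_{L',C}(c)\) for \(L'\subseteq L\). Subgroups of elementary groups are elementary, so the first claim follows.

For the second claim, let \(L\) be elementary. Let \(X_0\) be the unreduced suspension of \(\bigsqcup_{H\subsetneq L}L/H\). This is an \(L\)-graph with two vertices \(a\) and \(b\). The constant maps to \(a\) and \(b\) have Lefschetz invariants \([\ev_a]\) and \([\ev_b]\). For \(H\subsetneq L\), the space \(X_0^H\) is connected, so both maps have Lefschetz number \(1\) on it. There is an exact sequence
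\[
\bigoplus_{H\subsetneq L}\Rep(H)\xrightarrow{(\operatorname{Ind},-\operatorname{Ind})}\Rep(L)\oplus\Rep(L)\to\KK^L_0(\CONT(X_0),\C).
\]
By Green's converse to Brauer's theorem \cite[\S11.3]{Serre}, \(1\in\Rep(L)\) is not a sum of virtual representations induced from proper subgroups. Hence \([\ev_a]\ne[\ev_b]\). The induced self-maps of \(G\times_LX_0\) thus have different Lefschetz invariants, although their Lefschetz numbers agree for all subgroups not conjugate to \(L\).
\end{proof}

\section{Concluding remarks}

For proper actions on locally compact ANRs, the Lefschetz invariant of a continuous self-map is always defined, and it is a sum of de Rham classes of orbits arbitrarily close to the fixed point set. Thus the absence of higher Euler characteristics found in \cite{LR:Euler} persists for all groups and all maps, once points are replaced by orbits with rigid stabiliser. When the fixed point spaces have non-compact components, we do not claim that the classical indices in Theorem~\ref{the:local}(2) determine this sum. It is then computed by the perturbation in \S\ref{sec:count} or by the cellular formula.

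We have constructed an abstract dual as a retract of \(\dual_U\), and we do not know whether it can be chosen to be a Kasparov dual. The proof of Proposition~\ref{pro:dual} gives an expression for the Lefschetz map on all of \(\RKK^G_*(X;\CONT_0(X),\C)\), but we have evaluated it only on classes of maps. Actions of groupoids are not treated here either. The construction of the dual would extend to them only with a suitable analogue of Theorem~\ref{the:MN}.

\end{document}
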